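\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hum}{\mathcal{H}}
\newcommand{\El}{\mathcal{E}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
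\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Humbert Loci in Genus Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Humbert showed that the curves of genus two with real multiplication by a given quadratic order form an irreducible surface. In genus four, the corresponding loci are cut out by the Schottky form on Hilbert--Siegel modular varieties of dimension six. We prove that they are irreducible for every real quadratic order and every type of lattice, and that this remains true on the universal cover. Together with known results on Hurwitz spaces and Severi varieties, our theorem determines all components of dimension at least four of the Noether--Lefschetz locus of $\M_4$. As an application, we show that a curve of genus four has real multiplication by $\Z[(1+\sqrt5)/2]$ if and only if it is a dihedral or cyclic cover of degree five of the line.
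\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on Noether--Lefschetz loci}
Let $\M_g$ be the moduli space of smooth curves of genus $g\geq 2$. The Jacobian $JC$ of a very general curve has Picard number one. The curves for which it is larger form the \emph{Noether--Lefschetz locus} $\NL_g$, a countable union of closed subvarieties. These are the curves whose Jacobian has a non-scalar endomorphism which is self-adjoint for the polarization.

\begin{prob}\label{prob:NL}
What are the irreducible components of $\NL_g$? In particular, do the curves with real multiplication by a given order form an irreducible family?
\end{prob}

Here, and throughout, real multiplication is understood to be by self-adjoint endomorphisms.

For $g=2$ the answer is due to Humbert \cite{Hum99}; see \cite[Chapter IX]{vdG88}. The components are indexed by the discriminants $D\geq 4$. The component with index $D$ consists of the curves with proper real multiplication by the quadratic order $\OO_D$, where a square $D$ corresponds to a Jacobian which is not simple. Humbert also described the first cases geometrically. For $D=5$, for instance, the six branch points satisfy a condition involving a Poncelet pentagon.

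For $g\leq 3$ the Torelli map $\M_g\to\A_g$ has open image. Problem \ref{prob:NL} is then a question about $\A_g$, whose Noether--Lefschetz locus was described by Debarre and Laszlo \cite{DL90}. The situation changes at $g=4$. One now has to intersect infinitely many Shimura subvarieties of $\A_g$ with the Torelli locus. These subvarieties do not move, so Bertini's theorem says nothing about the intersections, and we shall see that some of them are indeed reducible.

Earlier work has mostly concerned dimensions. Ciliberto, van der Geer and Teixidor i Bigas \cite{CGT92} proved that families of Jacobians with extra endomorphisms have at most $2g-2$ moduli, and the families attaining this bound were studied in \cite{CG92}. Curves of genus four with real multiplication were used in \cite{CG94} to construct distinct curves with isomorphic unpolarized Jacobians. Bainbridge and M\"oller \cite{BM14} showed that the Torelli locus contains no Hilbert modular fourfold. Irreducibility results are available when the curves map to an elliptic curve or to a primitively polarized abelian surface; see Theorem \ref{thm:known}. To our knowledge, the number of components in genus four was not known for real quadratic fields. We determine it here.

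\subsection{Main results}
Let $\Lambda$ be a unimodular symplectic lattice of rank $8$. We view a point of the Siegel space $\HH_4$ as a Hodge structure on $\Lambda$, given by its subspace $E\subset\Lambda_\C$ of holomorphic forms. Let $\T$ be the Torelli space of smooth curves $C$ of genus four with a marking $H^1(C,\Z)\cong\Lambda$, and let $j\colon\T\to\HH_4$ be the period map. Its image is described by the Schottky form $F$, a Siegel modular form of weight $8$.

\begin{thm}[{\cite{Igu81, Fre83}}]\label{thm:Igusa}
The zero set of $F$ in $\HH_4$ is the closure of $j(\T)$.
\end{thm}

We call $x\in\End(\Lambda_\Q)$ a \emph{Humbert endomorphism} if it is self-adjoint and $\Lambda_\R$ is the sum of two eigenspaces $H_1$ and $H_2$ of $x$, each of dimension four. The algebra $\Q[x]$ is then a real quadratic field or $\Q\times\Q$. We put
\[
\DD_x=\{E\in\HH_4\mid xE\subset E\}\cong\HH_2\times\HH_2,\qquad
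V_x=\DD_x\cap\{F=0\},\qquad
\T_x=j^{-1}(\DD_x).
\]

For an order $\OO\subset\Q[x]$, let $\Lambda(\OO)=\OO\oplus\Hom(\OO,\Z)$, with its natural symplectic form. By Lemma \ref{lem:lattice}, there are unique orders $\OO\subset\OO'$ such that
\begin{equation}\label{eq:type}
\Lambda\cong\Lambda(\OO)\perp\Lambda(\OO'),
\end{equation}
compatibly with $x$. The pair $(D,D')$ of their discriminants is the \emph{type} of $x$. It determines $\Q[x]$ up to conjugation by $\Sp(\Lambda)$, and it can be any pair of positive discriminants for which $D/D'$ is the square of an integer. If $D=d^2$ and $D'=d'^2$ are squares, then the lattices $\Lambda\cap H_i$ have elementary divisors $(d',d)$.

The \emph{Humbert locus} $\Hum(D,D')\subset\M_4$ is the image of $\T_x$ for any $x$ of type $(D,D')$. We also write $\El_n\subset\M_4$ for the locus of curves with a map of degree $n\geq2$ to an elliptic curve which is surjective on fundamental groups. These are closed subvarieties of $\M_4$. The following cases of Problem \ref{prob:NL} are consequences of known results, as we recall in Section \ref{sec:structure}.

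\begin{thm}[{\cite{GK87, Zah22}}]\label{thm:known}
The loci $\El_n$ are irreducible of dimension $6$. The loci $\Hum(4,4)$ and $\Hum(d^2,1)$, $d\geq3$, are irreducible of dimension $5$. The loci $\Hum(1,1)$ and $\Hum(4,1)$ are empty.
\end{thm}

The remaining types are those satisfying
\begin{equation}\tag{H}\label{eq:H}
D'\neq1\quad\text{and}\quad(D,D')\neq(4,4).
\end{equation}
This condition holds whenever $\Q[x]$ is a field.

\begin{thm}[Theorem \ref{thm:main}]\label{mainthm}
The set $V_x$ is an irreducible hypersurface in $\HH_2\times\HH_2$ if and only if \eqref{eq:H} holds. In this case $\T_x$ and $\Hum(D,D')$ are irreducible of dimension $5$, and a very general curve $C\in\Hum(D,D')$ has $\End(JC)\cong\OO_D$.
\end{thm}

Since this is a statement on the universal cover, the irreducibility persists on the quotient of $\DD_x$ by any subgroup of the centralizer of $x$ in $\Sp(\Lambda)$. For a maximal order only one type is possible, which gives the exact analogue of Humbert's theorem.

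\begin{cor}\label{cor:maximal}
For every real quadratic field, the curves of genus four with real multiplication by its ring of integers form an irreducible subvariety of $\M_4$ of dimension $5$.
\end{cor}

Consequently, any five-dimensional family of such curves is dense in the whole locus. For the smallest discriminant this leads to a geometric characterization.

\begin{thm}[Section \ref{sec:dihedral}]\label{thm:five}
A curve $C$ of genus four has real multiplication by $\Z[(1+\sqrt5)/2]$ if and only if there is a map $C\to\PP^1$ of degree five whose monodromy group is dihedral of order ten or cyclic.
\end{thm}

Combining Theorems \ref{thm:known} and \ref{mainthm}, we obtain the following answer to Problem \ref{prob:NL}. It is summarized in Table \ref{tab:components}.

\begin{thm}[Section \ref{sec:structure}]\label{thm:NL}
The irreducible components of $\NL_4$ of dimension at least four are the loci $\El_n$ with $n\geq2$ and the loci $\Hum(D,D')$ with $(D,D')\neq(1,1),(4,1)$. They are pairwise distinct.
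\end{thm}

\begin{table}[h]
\centering
\caption{The components of $\NL_4$ of dimension at least four.}
\label{tab:components}
\renewcommand{\arraystretch}{1.35}
\small
\begin{tabular}{|c|c|c|c|}
\hline
Locus & Very general Jacobian & Dimension & Irreducibility\\ \hline
$\El_n$ & contains an elliptic curve & 6 & \cite{GK87}\\ \hline
$\Hum(4,4)$ & contains a $(2,2)$ surface & 5 & \cite{GK87}\\ \hline
$\Hum(d^2,1)$, $d\geq3$ & contains a $(1,d)$ surface & 5 & \cite{Zah22}\\ \hline
$\Hum(d^2,d'^2)$, $d\geq3$, $d'\geq2$ & contains a $(d',d)$ surface & 5 & Theorem \ref{mainthm}\\ \hline
$\Hum(D,D')$, $D$ not a square & simple & 5 & Theorem \ref{mainthm}\\ \hline
\end{tabular}
\end{table}

\begin{rem}
All other components of $\NL_4$ have dimension at most three and come from totally real quartic fields without a quadratic subfield. We do not determine these.
\end{rem}

\subsection{Organisation of the paper}
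Theorem \ref{mainthm} is proved in Section \ref{sec:proof}. We first show that, in codimension one, $V_x$ can only be singular along products of two Humbert surfaces. A degeneration to curves with two elliptic tails then shows that each such product lies on only one component of $V_x$. Hence distinct components are disjoint, whereas $V_x$ is connected by the Lefschetz theorem. Section \ref{sec:dihedral} treats the discriminant five, and Section \ref{sec:structure} the structure of $\NL_4$.

We work over $\C$.

\section{Proof of the main result}\label{sec:proof}

Let $\T^c\supset\T$ be the space of marked stable curves of compact type. It is a complex manifold of dimension $9$, and $j$ extends to a proper map $\T^c\to\HH_4$; see \cite{Hai06}. By Theorem \ref{thm:Igusa} its image is $\{F=0\}$. This set is the disjoint union of $j(\T)$ and the locus of all decomposable principally polarized abelian fourfolds.

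The fibres of $j$ on $\T$ have at most two points, which differ by the sign of the marking. At the period point of a non-hyperelliptic curve $C$, the hypersurface $\{F=0\}$ is smooth. Its conormal line there is spanned by the quadric $Q\in\mathrm{Sym}^2H^0(K_C)$ containing the canonical curve.

Given a symplectic basis $f_i,e_i$ of $\Lambda$, the point with period matrix $\tau$ is the subspace $E$ spanned by the normalized forms $\omega_i=f_i+\sum_k\tau_{ik}e_k$.

We fix a Humbert endomorphism $x$. A point of $\DD_x$ splits as $E=E_1\oplus E_2$ with $E_i\subset H_i\otimes\C$, and we write $\pi_i\colon\T_x\to\HH_2$ for the map recording $E_i$.

\begin{lem}\label{lem:lattice}
There are unique orders $\OO\subset\OO'$ in $\Q[x]$ satisfying \eqref{eq:type}, and $\OO=\Q[x]\cap\End(\Lambda)$. Moreover, let $\Lambda_1\subset\Lambda$ be a unimodular sublattice of rank four such that $x$ preserves $\Lambda_1\otimes\Q$ and is not scalar on it. Then $\Lambda_1\cong\Lambda(\OO_1)$ for an order $\OO_1\subset\Q[x]$.
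\end{lem}

\begin{proof}
Write $\OO=\Q[x]\cap\End(\Lambda)=\Z[y]$. Then $y$ is not scalar modulo any prime. Call $a\in\Lambda$ \emph{good at $p$} if $a\wedge ya\not\equiv0\bmod p$. Good vectors exist at each prime, and we claim that some vector is good at all primes.

Choose $c$ with $c\wedge yc\neq0$, and an even integer $N>0$ divisible by all primes at which $c$ is not good. Since $\Lambda_\Q$ is free of rank at least two over $\Q[x]$, we can choose $a$ which is good at all $p\mid N$ and such that $a,ya,c,yc$ are linearly independent. Every vector $a_k=a+Nkc$ is good at the primes dividing $N$, and at the primes modulo which these four vectors remain independent. Let $p$ be one of the finitely many other primes. Modulo $p$, the expression $a_k\wedge ya_k$ is a quadratic polynomial in $k$ with non-zero leading coefficient. As $p\geq3$, it has a non-zero value. The Chinese remainder theorem now proves the claim.

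If $a$ is good at all primes, then $L=\OO a$ is a primitive sublattice of rank two. Choose $a'\in\Lambda$ with $\langle a,a'\rangle=0$ and $\langle ya,a'\rangle=1$, and put $L'=\OO a'$. Since $y$ is self-adjoint, $L$ and $L'$ are isotropic and the pairing between them has determinant $-1$. So $L\oplus L'\cong\Lambda(\OO)$ is an orthogonal summand of $\Lambda$.

The same argument applies in rank four, where both eigenspaces are symplectic and hence of dimension two. This proves the last assertion. Applying it to $(L\oplus L')^\perp$ gives \eqref{eq:type}. Finally, if $\OO_{\max}$ is the maximal order, then
\[
[\OO_{\max}\Lambda:\Lambda]=[\OO_{\max}:\OO]^2\,[\OO_{\max}:\OO']^2,
\]
and this determines $\OO'$.
\end{proof}

For any self-adjoint $y\in\End(\Lambda_\Q)$ we put $\DD_y=\{E\in\HH_4\mid yE\subset E\}$.

\begin{lem}\label{lem:two}
Suppose that $y\notin\Q[x]$ and that $\DD_x\cap\DD_y$ is not empty.
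\begin{enumerate}
\item If $xy\neq yx$, then $\dim(\DD_x\cap\DD_y)\leq3$.
\item If $xy=yx$ and $y$ is scalar on neither $H_1$ nor $H_2$, then $\DD_x\cap\DD_y\cong\HH_1^2\times\HH_1^2$.
\item If $xy=yx$ and $y$ is scalar on one of them, then $\DD_x\cap\DD_y$ is $\HH_1^2\times\HH_2$ or $\HH_2\times\HH_1^2$.
\end{enumerate}
\end{lem}

\begin{proof}
At a point $E$ of the intersection, $y$ is a Hermitian operator on $E$. In particular it is diagonalizable with real eigenvalues, which gives (2) and (3).

For (1), let $y_{21}\colon E_1\to E_2$ and $y_{12}\colon E_2\to E_1$ be the off-diagonal blocks of $y$. They are adjoint to each other, so they have the same rank $r\geq1$. A tangent vector to $\DD_x$ is a pair $(\xi_1,\xi_2)$ of symmetric bilinear forms on $E_1$ and $E_2$. If it is tangent to $\DD_y$, then
\[
\xi_2(y_{21}a,b)=\xi_1(a,y_{12}b)\qquad(a\in E_1,\ b\in E_2).
\]
If $r=2$, then $\xi_1$ determines $\xi_2$. If $r=1$, we get three independent conditions, by taking in turn only $a$, only $b$, or neither of them in the kernel of the relevant block. In both cases the Zariski tangent space has dimension at most three.
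\end{proof}

The decomposable locus in $\HH_4$ is the union of the $\DD_e$, where $e$ runs through the orthogonal projectors onto proper non-zero unimodular sublattices. In case (2) of the lemma we call $\DD_x\cap\DD_e$ a \emph{product stratum}. It is a product of two Humbert surfaces.

If $e\in\Q[x]$, or if $e$ is as in case (3), then the image of $e$ or of $1-e$ is a unimodular sublattice of some $\Lambda\cap H_i$. This forces $D'=1$. Hence, under \eqref{eq:H}, the decomposable locus in $\DD_x$ is a countable union of product strata and of analytic sets of dimension at most three.

We now turn to the points of $V_x$ which come from smooth curves. Let $B\subset\T_x$ be the locus where $C$ is hyperelliptic, or where the multiplication map
\[
\mu\colon E_1\otimes H^0(K_C)\to H^0(2K_C)
\]
has a kernel of dimension at least two. This kernel always contains $\bigwedge^2E_1$. So for non-hyperelliptic $C$ the condition means that $Q\in E_1\cdot H^0(K_C)$.

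Let $I\subset\T_x$ be the locus where $E_1$ is the space of invariant forms of an involution of $C$. Both $B$ and $I$ are closed analytic subsets. At a point of $I$, the curve is a double cover of a curve of genus two, branched at two points, and the quotient curve is determined by $E_1$. Hence the fibres of $\pi_1|_I$ have dimension at most two. Moreover, $I$ is empty unless the type is $(4,4)$.

The next argument adapts a lemma of Arbarello and Cornalba on ramified maps \cite{AC81}, and Pirola's rigidity theorem for hyperelliptic curves \cite{Pir89}, to forms whose periods need not be discrete.

\begin{prop}\label{prop:rigid}
The fibres of $\pi_1$ on $B\setminus I$ are discrete.
\end{prop}

\begin{proof}
Suppose not. Then there is a non-constant family $\mathcal C\to\Delta$ of marked curves $C_t\in B\setminus I$ over a disc, along which $E_1$ is constant. We may assume that either all or none of the $C_t$ are hyperelliptic.

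A basis of $E_1$ gives forms $\omega_t,\eta_t$ on $C_t$ with constant periods. Integrate them along the fibres, starting from a section, and differentiate on $\mathcal C$. This produces closed holomorphic $1$-forms $\alpha,\beta$ on $\mathcal C$ which restrict to $\omega_t,\eta_t$. Write
\[
\alpha\wedge\beta=dt\wedge\nu_t,\qquad \nu_t\in H^0(K_{C_t}).
\]
We claim that we can arrange $\alpha\wedge\beta=0$.

In the hyperelliptic case, use a section of Weierstrass points. Then $\alpha$ and $\beta$ are anti-invariant under the hyperelliptic involution. So $\nu_t$ is invariant, and therefore zero.

In the other case, let $Z_t$ be the base divisor of $E_1$ on $C_t$. In local coordinates $(w,t)$ we have $\alpha=a\,dw+a'dt$ and $\beta=b\,dw+b'dt$. The coefficient of $\alpha\wedge\beta$ lies in the ideal $(a,b)$, so $\nu_t\in H^0(K_{C_t}-Z_t)$. By the base point free pencil trick, $\ker\mu\cong H^0(Z_t)$. Hence $h^0(Z_t)\geq2$, and so $\deg Z_t\geq3$. Clifford's theorem now gives $H^0(K_{C_t}-Z_t)=E_1$. Thus $\nu_t=c_1(t)\omega_t+c_2(t)\eta_t$ with holomorphic coefficients. Replacing $\alpha$ by $\alpha-c_2dt$ and $\beta$ by $\beta+c_1dt$ proves the claim.

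Now $g=\alpha/\beta$ is a meromorphic function on $\mathcal C$. Since $\alpha$ and $\beta$ are closed, we have $dg\wedge\beta=0$. So $h=dg/\beta$ is also a meromorphic function, and in the same way $dh\wedge\beta=0$. Near a general point of $C_0$, the function $h$ is therefore a function of $g$ alone. It follows that the irreducible polynomial relation between $g$ and $h$ on $C_0$ holds on all of $\mathcal C$.

Let $C'$ be the smooth projective model of this relation. We obtain finite maps $C_t\to C'$ under which $\eta_t$ and $\omega_t$ are the pullbacks of $dg/h$ and $g\,dg/h$. These two forms are then holomorphic on $C'$, so $C'$ has genus at least two. By the Riemann--Hurwitz formula, $C_t\to C'$ is an isomorphism, an \'etale triple cover of a curve of genus two, or a double cover of a curve of genus two. The last case is excluded because $C_t\notin I$. The other two leave only finitely many isomorphism classes for $C_t$, which is a contradiction.
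\end{proof}

\begin{cor}\label{cor:dimension}
\leavevmode
\begin{enumerate}
\item For every type, the fibres of $\pi_1$ and $\pi_2$ have dimension at most $2$, and every component of $\T_x$ has dimension $5$.
\item If \eqref{eq:H} holds, then $V_x$ is a hypersurface in $\DD_x$. Every irreducible closed analytic subset of dimension four of its singular locus is a product stratum.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Suppose that a fibre of $\pi_1$ has dimension three. Then $j$ maps an open subset $U$ of this fibre onto an open subset of $\{E_1\}\times\HH_2$. At a non-hyperelliptic point of $U$, the quadric $Q$ annihilates the tangent space of $\{E_1\}\times\HH_2$, so it lies in $E_1\cdot H^0(K_C)$. Hence $U\subset B$. Since $\dim(U\cap I)\leq2$, this contradicts Proposition \ref{prop:rigid}. The case of $\pi_2$ is symmetric. It follows that $\dim\T_x\leq5$. The opposite inequality holds for each component, because $\DD_x$ is smooth of codimension four in $\HH_4$.

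(2) By (1) and the description of the decomposable locus, $V_x\neq\DD_x$. It is not empty, since it contains the product stratum given by \eqref{eq:type}. The conormal space of $\DD_x$ is $E_1\cdot E_2$. At a point of $\T_x\setminus B$ this space does not contain $Q$, so $\DD_x$ meets $\{F=0\}$ transversally and $V_x$ is smooth there. Since $I$ is empty, Proposition \ref{prop:rigid} gives $\dim B\leq3$. So the singular locus of $V_x$ is covered by countably many product strata and countably many manifolds of dimension at most three.
\end{proof}

To study the product strata we use the first term in the expansion of the period matrix at a separating node \cite[Chapter III]{Fay73}, \cite{Yam80}. Suppose that a node with plumbing parameter $t$ joins $p\in C_a$ to $q\in C_b$. Let $\omega_i$ and $\omega_k$ be normalized forms on $C_a$ and $C_b$ respectively. Then
\begin{equation}\label{eq:Fay}
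\tau_{ik}=c\,t\,\omega_i(p)\,\omega_k(q)+O(t^2),
\end{equation}
where $c\neq0$ is a universal constant and the forms are evaluated in the plumbing coordinates. As $j$ is holomorphic on $\T^c$, the formula remains true by continuity when $C_a$ or $C_b$ has further separating nodes.

Assume \eqref{eq:H}, and let $\W$ be the closure of $\T_x$ in $\T^c$. It is a union of components of the preimage of $\DD_x$, and it has pure dimension five. The map $j$ is proper and $j(\T_x)$ is dense in $V_x$. Hence the irreducible components of $V_x$ are exactly the images of those of $\W$.

\begin{prop}\label{prop:unibranch}
Assume \eqref{eq:H}. Every product stratum contains a point $\tau_0$ such that exactly one irreducible component of $\W$ meets $j^{-1}(\tau_0)$.
\end{prop}

\begin{proof}
\emph{Step 1: Equations.}
By Lemma \ref{lem:lattice}, the stratum comes from a splitting $\Lambda=\Lambda(\OO_1)\perp\Lambda(\OO_2)$. Let $D_1,D_2$ be the discriminants of the two orders. If one of them is $1$, then $D'=1$. If both are $4$, then the type is $(4,4)$. So we may assume that $D_1\geq4$ and $D_2\geq5$.

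Write $D_1=b^2+4m$ with $b\in\{0,1\}$ and $m\geq1$. Replacing $x$ by another generator of $\Q[x]$, we may assume that $\OO_1=\Z[x]$ and $x^2+bx=m$. Take the basis $f_1=1$, $f_2=x$ of $\OO_1$, any basis $f_3,f_4$ of $\OO_2$, and the dual basis $e_1,\dots,e_4$. Then $xf_i=\sum_kX_{ik}f_k$, where
\[
X=\begin{pmatrix}X_1&0\\0&X_2\end{pmatrix},\qquad
X_1=\begin{pmatrix}0&1\\m&-b\end{pmatrix},
\]
and $\DD_x$ is defined by $X\tau=\tau X^T$. The matrix $M=X_2^T$ has the same characteristic polynomial as $X_1$. So it is invertible and not scalar.

Let $\tau''$ be the lower right $2\times2$ block of $\tau$, and let $z_i=(\tau_{i3},\tau_{i4})$ for $i=1,2$. The equations of $\DD_x$ become
\begin{equation}\label{eq:equations}
h_1=0,\qquad h_2=0,\qquad z_2=z_1M.
\end{equation}
Here $h_1=\tau_{22}-m\tau_{11}+b\tau_{12}$, and $h_2$ is the non-zero linear form in $\tau''$ whose vanishing expresses that $X_2\tau''$ is symmetric. The second row of the off-diagonal block gives no further equation, because $M^2+bM=m$.

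\emph{Step 2: The point $\tau_0$.}
Let
\[
R=\DD_x\cap\{\tau_{12}=0,\ z_1=z_2=0\}.
\]
This is a threefold inside the product stratum. It parametrizes products $G_1\times G_2\times S$, where $G_1$ and $G_2$ are elliptic curves with $\tau_{22}=m\tau_{11}$, and $S$ lies on the Humbert surface of discriminant $D_2$.

This surface differs from the Humbert surfaces of discriminants $1$ and $4$, which parametrize products and curves with an extra involution. Apart from these, only one curve of genus two has more than two automorphisms. So we can choose $\tau_0\in R$ with $S=JC$, where $C$ is a smooth curve of genus two and $\Aut(C)$ has order two.

Let $\varphi=(\omega_3:\omega_4)\colon C\to\PP^1$ be the canonical map, and consider the fibre product
\[
K=\{(p,q)\in C\times C\mid\varphi(q)=\varphi(p)M\}.
\]
The automorphism of $\PP^1$ given by $M$ is not the identity. By the choice of $C$, it does not preserve the branch locus of $\varphi$. The two double covers defining $K$ therefore give different quadratic extensions of $\C(\PP^1)$. Hence $K$ is reduced and irreducible.

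\emph{Step 3: The fibre over $\tau_0$.}
A curve in $j^{-1}(\tau_0)$ has $G_1$, $G_2$ and $C$ as its components of positive genus. Either one elliptic curve lies between the other two components, or both elliptic curves are tails.

Consider a chain $C\cup G_1\cup G_2$. Let $t_1$ be the parameter of the node between $C$ and $G_1$, and $t_2$ that of the other node. By \eqref{eq:Fay} we have $z_1=t_1u$, where $u$ is a holomorphic vector which does not vanish at our point. Since $z_2$ vanishes on both boundary divisors, $z_2=t_1t_2v$ with $v$ holomorphic. The last equation in \eqref{eq:equations} reads $t_1(uM-t_2v)=0$, which locally forces $t_1=0$. So this point is not in $\W$. A chain $C\cup G_2\cup G_1$ is excluded in the same way, using $M^{-1}$.

The remaining curves form a surface $\Phi\cong C\times C$. The point $(p,q)$ stands for $C$ with $G_1$ attached at $p$ and $G_2$ attached at $q$. When $p=q$, both tails lie on a rational curve attached to $C$ at $p$.

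Near a point of $\Phi$, let $t_1,t_2$ be the parameters of the nodes on $G_1,G_2$. Let $t_0$ be the parameter of the third node if $p=q$, and put $t_0=1$ otherwise. Then
\[
z_1=t_0t_1u,\qquad z_2=t_0t_2v
\]
with holomorphic vectors $u$ and $v$. We claim that they do not vanish on $\Phi$, and that $[u]=\varphi(p)$ and $[v]=\varphi(q)$ there.

Off the diagonal this is \eqref{eq:Fay}. Near the diagonal, restrict to $t_1=t_2=0$ and write the plumbing relation as $ww'=t_0$, with $w$ on $C$ and $w'$ on the rational curve. A form $\psi(w)\,dw$ on $C$ becomes $-t_0\,\psi(t_0/w')\,dw'/w'^2$. So the value of $(\omega_3,\omega_4)$ at either attaching point is $t_0$ times a vector which, at $t_0=0$, is a non-zero multiple of $(\omega_3(p),\omega_4(p))$. The claim now follows from \eqref{eq:Fay} again.

\emph{Step 4: Uniqueness of the component.}
For smooth curves we have $t_0t_1t_2\neq0$, so the last equation in \eqref{eq:equations} gives $t_2v=t_1uM$. In particular $\delta=\det(v,uM)$ vanishes on $\W$. Thus $\W\cap j^{-1}(\tau_0)\subset K$.

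At a point of $K$, choose an index $k$ with $v_k\neq0$. Then $\varepsilon=(uM)_k/v_k$ is a unit, and locally $\W$ is contained in
\begin{equation}\label{eq:local}
\{h_1=h_2=\delta=0,\ \ t_2=\varepsilon t_1\}.
\end{equation}

Let $\W'$ be a component of $\W$ through this point. The set $\W'\cap\{t_1=0\}$ has dimension at least four there. It lies in $\{t_1=t_2=0\}$, so $j$ maps it to the threefold $R$. Its fibre over $\tau_0$ therefore has positive dimension. This fibre lies in the irreducible curve $K$, and so $\W'$ contains all of $K$.

Now take a smooth point of $K$ off the diagonal. The functions $\tau_{11},\tau_{22},\tau'',p,q$ are local coordinates on $\{t_1=t_2=0\}$. On this submanifold, $h_1$ involves only $\tau_{11}$ and $\tau_{22}$, and $h_2$ involves only $\tau''$. The restriction of $\delta$ to $\Phi$ is a local equation of $K$. So these three functions have independent differentials on $\{t_1=t_2=0\}$. The function $t_2-\varepsilon t_1$ vanishes on this submanifold and has non-zero differential.

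Hence \eqref{eq:local} is a manifold of dimension five at the chosen point, and only one component of $\W$ can pass through it. This proves uniqueness. Existence follows from $\tau_0\in V_x$.
\end{proof}

The next two examples show what happens when \eqref{eq:H} fails.

\begin{ex}[Double covers]\label{ex:double}
Let the type be $(4,4)$. Then $\OO=\Z[\sigma]$, where $\sigma$ acts as $1$ on $H_1$ and as $-1$ on $H_2$. By Torelli's theorem, at each point of $\T_x$ either $\sigma$ or $-\sigma$ comes from an involution of $C$. Both conditions define closed subsets of dimension five. They meet only in the hyperelliptic curves with an extra involution, which depend on four parameters. So $V_x$ is reducible. In the proof above, $M$ is now an involution preserving the branch locus, and $K$ splits into two graphs.
\end{ex}

\begin{ex}[Unimodular factors]\label{ex:unimodular}
Let $D'=1$. Then $\Lambda(\OO')$ is the sum of two unimodular planes, one in $H_1$ and one in $H_2$. By Lemma \ref{lem:two}, the projectors onto them define two distinct hypersurfaces in $\DD_x$. Both consist of decomposable abelian varieties and so lie in $V_x$. Hence $V_x$ is not an irreducible hypersurface.
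\end{ex}

The last ingredient is global.

\begin{prop}[Application of the Lefschetz theorem]\label{prop:connected}
If \eqref{eq:H} holds, then $V_x$ is connected.
\end{prop}

\begin{proof}
Let $\Gamma$ be a neat subgroup of finite index in the centralizer of $x$ in $\Sp(\Lambda)$. If $\Q[x]=\Q\times\Q$, we choose it of the form $\Gamma_1\times\Gamma_2$. The quotient $Y=\DD_x/\Gamma$ is a smooth quasi-projective variety with a quasi-finite morphism to $\A_4$. The hypersurface $V=V_x/\Gamma$ is the zero set of a section of $\lambda^8$, where $\lambda$ is the Hodge line bundle.

We construct a smooth projective surface $\Sigma\subset Y$ which meets every irreducible component of $V$, and whose fundamental group surjects onto $\Gamma$. We use the Lefschetz theorem for smooth quasi-projective varieties: the inclusion of a general linear section of positive dimension is surjective on fundamental groups \cite[Part II, 5.1]{GM88}.

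If $\Q[x]$ is a field, the boundary of the Baily--Borel compactification $Y^*$ has dimension two. A general linear section $\Sigma\subset Y^*$ of codimension four misses the boundary and has the required properties.

Otherwise $Y=Y_1\times Y_2$ is a product of Siegel modular threefolds. The boundary of $Y_i^*$ has dimension one, so a general linear section $\Sigma_i\subset Y_i^*$ of codimension two is a projective curve in $Y_i$. Put $\Sigma=\Sigma_1\times\Sigma_2$. The closure of a component of $V$ has dimension five, so it surjects onto one factor, say $Y_1^*$. Its fibre over a point of $\Sigma_1$ has dimension at least two, and therefore meets $\Sigma_2$. So $\Sigma$ again has the required properties.

In both cases $\lambda$ is ample on $\Sigma$. By the classical Lefschetz theorem \cite[\S7]{Mil63}, the set $V\cap\Sigma$ is connected and its fundamental group surjects onto that of $\Sigma$, hence onto $\Gamma$. So the preimage of $V\cap\Sigma$ in $\DD_x$ is connected. Every connected component of $V_x$ covers a connected component of $V$, and therefore meets this preimage.
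\end{proof}

\begin{thm}\label{thm:main}
The set $V_x$ is an irreducible hypersurface in $\DD_x$ if and only if \eqref{eq:H} holds. In this case $\T_x$ and $\Hum(D,D')$ are irreducible of dimension $5$, and a very general curve $C\in\Hum(D,D')$ has $\End(JC)\cong\OO_D$.
\end{thm}

\begin{proof}
Condition \eqref{eq:H} is necessary by Examples \ref{ex:double} and \ref{ex:unimodular}. Assume that it holds.

Suppose that two distinct irreducible components of $V_x$ meet. They are hypersurfaces in a manifold of dimension six, so their intersection has pure dimension four. It lies in the singular locus of $V_x$, and by Corollary \ref{cor:dimension} it contains a product stratum. Both components then contain the point $\tau_0$ of Proposition \ref{prop:unibranch}, which is impossible. Thus the irreducible components of $V_x$ are pairwise disjoint. They form a locally finite family, so Proposition \ref{prop:connected} shows that there is only one.

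Every component of $\W$ now maps onto $V_x$. It therefore meets $j^{-1}(\tau_0)$, where $\tau_0$ is chosen in the product stratum given by \eqref{eq:type}. By Proposition \ref{prop:unibranch}, $\W$ is irreducible. Hence so are $\T_x$ and $\Hum(D,D')$.

Finally, let $\mathfrak A\subset\End(\Lambda_\Q)$ be the algebra of endomorphisms preserving every $E\in V_x$. Since $V_x$ is irreducible, this is the endomorphism algebra of the Hodge structure at a very general point. The group $\Gamma$ preserves $V_x$, so it acts on $\mathfrak A$ by conjugation. This action preserves the lattice $\mathfrak A\cap\End(\Lambda)$ and the positive definite Rosati form. Hence a subgroup of finite index acts trivially. By the Borel density theorem, this subgroup is Zariski dense in $\Sp(H_1)\times\Sp(H_2)$. It follows that $\mathfrak A=\Q[x]$, and so $\End(JC)\cong\OO$.
\end{proof}

\section{Application to dihedral covers}\label{sec:dihedral}

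In this section we deduce Theorem \ref{thm:five} from Corollary \ref{cor:maximal}. Let $G$ be the dihedral group of order ten, acting on the vertices of a pentagon.

It is well known that dihedral covers have real multiplication; see \cite{Rie83, Ell01}. We recall the construction. Let $f\colon C\to\PP^1$ have degree five and monodromy group contained in $G$. Each unramified fibre of $f$ is then the vertex set of a pentagon. Let $\Theta\subset C\times C$ be the closure of the set of pairs of adjacent vertices. This symmetric correspondence has bidegree $(2,2)$, and it induces a self-adjoint endomorphism $\theta$ of $JC$. The adjacency matrix $A$ of the pentagon has the property that all entries of $A^2+A-1$ equal one. Hence
\[
\theta^2+\theta-1=f^*f_*=0,
\]
and $C$ has real multiplication by $\Z[(1+\sqrt5)/2]$.

For the converse, consider the covers with monodromy group $G$ and eight branch points, with a reflection at each of them. Such covers exist: take $(s,s,s',s',s,s,s,s)$ for two distinct reflections $s,s'$. They have genus four, and up to automorphisms of $\PP^1$ they depend on five parameters.

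For these covers $\Theta$ is irreducible, because $G$ is transitive on ordered pairs of adjacent vertices. The eigenvalues $(-1\pm\sqrt5)/2$ of $\theta$ on $H^1(C,\R)$ both have multiplicity four, so
\[
\Theta^2=2\cdot2\cdot2-\tr(\theta^2)=8-12=-4.
\]
Thus $\Theta$ is determined by its numerical class. In turn it determines the general fibres of $f$. A given curve therefore carries only countably many such maps, up to automorphisms of $\PP^1$. So these covers fill a constructible subset of dimension five in $\Hum(5,5)$, which is dense by Corollary \ref{cor:maximal}.

Now let $C$ be any point of $\Hum(5,5)$. The space of admissible $G$-covers is proper \cite{ACV03}. Passing to a limit of Galois closures, we find an admissible $G$-cover $\widetilde C\to P$ of a nodal curve of genus zero such that $\widetilde C/\langle s\rangle$ has stable model $C$. So one component of $\widetilde C/\langle s\rangle$ is isomorphic to $C$, and all the others are rational.

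Let $P_0\cong\PP^1$ be the component of $P$ below $C$, and let $G_0\subset G$ be the monodromy group over $P_0$. The components of $\widetilde C/\langle s\rangle$ over $P_0$ correspond to the orbits of $G_0$ on the five vertices. If $G_0$ were trivial, they would all be rational. If $G_0$ had order two, one would be rational and the other two would be isomorphic. Neither is possible. So $G_0$ contains the rotations, and $C\to P_0$ has degree five and monodromy group $G_0$. This proves Theorem \ref{thm:five}.

\section{On the structure of the Noether--Lefschetz locus}\label{sec:structure}

\subsection{The cases coming from Hurwitz spaces and Severi varieties}
We explain how Theorem \ref{thm:known} follows from the literature.

By Gabai and Kazez \cite{GK87}, the simply branched covers of given degree between surfaces of given genera which are surjective on fundamental groups form a single topological type. The corresponding Hurwitz space is therefore irreducible. Every cover is a limit of simply branched ones, so $\El_n$ is irreducible of dimension six. By Example \ref{ex:double}, $\Hum(4,4)$ is the locus of double covers of curves of genus two. For the same reason it is irreducible, of dimension five.

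Now let the type be $(d^2,1)$. A point of $\T_x$ gives a map $C\to S$, where $S$ is the abelian surface with $H^1(S,\Z)=\Lambda\cap H_1$. This map is surjective on fundamental groups, and the class of its image is a polarization of type $(1,d)$. Conversely, every such map arises in this way. Since the class is primitive, the map is birational onto a curve of arithmetic genus $d+1$. So the locus is empty for $d\leq2$.

For $d\geq3$ we use the following case of Zahariuc's theorem \cite[Theorem 1.1]{Zah22}. On a general $(1,d)$-polarized abelian surface, the unramified maps from curves of genus four in the class of the polarization which factor through no isogeny of degree greater than one form a non-empty irreducible family.

By Corollary \ref{cor:dimension}, every component of our family of maps dominates the irreducible moduli space of the surfaces $S$, with fibres of dimension two up to translation. Including translations, a general fibre has dimension four. By \cite{AC81}, this dimension is at most $h^0(K_C-Z)$, where $Z$ is the ramification divisor of a general member. So $Z=0$ and Zahariuc's theorem applies. It shows that $\Hum(d^2,1)$ is irreducible of dimension five.

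\subsection{The list of components}
It remains to prove Theorem \ref{thm:NL}.

Let $C\in\NL_4$. If $JC$ is not simple, it contains an elliptic curve or an abelian surface. Then $C$ lies in some $\El_n$ or in a Humbert locus. If $JC$ is simple, a non-scalar self-adjoint endomorphism generates a totally real field of degree two or four. In the first case $C$ lies in a Humbert locus. The curves in the second case form countably many families, each of dimension at most three, because the Torelli locus contains no Hilbert modular fourfold \cite{BM14}.

The loci in Theorem \ref{thm:NL} are irreducible by Theorems \ref{thm:known} and \ref{thm:main}. We only have to check that none of them contains another.

We claim that, for every type, the self-adjoint rational endomorphisms at a very general point of $\T_x$ are exactly the elements of $\Q[x]$. Otherwise $j$ maps a component of $\T_x$ into $\DD_x\cap\DD_y$ for some $y\notin\Q[x]$. This component has dimension five, so we are in case (3) of Lemma \ref{lem:two}, and the image contains an open subset of $\DD_x\cap\DD_y$. Then $\pi_1$ or $\pi_2$ has a fibre of dimension three, contrary to Corollary \ref{cor:dimension}.

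By the claim, a very general member of a Humbert locus determines the type, and its Jacobian contains no elliptic curve. So the non-empty Humbert loci are distinct, and none of them lies in any $\El_n$.

Finally, the Jacobian of a curve in $\El_n\cap\El_{n'}$ with $n\neq n'$ contains two distinct elliptic curves, and hence an abelian surface. This intersection is therefore covered by Humbert loci and has dimension at most five. Thus the loci $\El_n$ are distinct as well.

\begin{thebibliography}{ACV03}

\bibitem[ACV03]{ACV03}
D. Abramovich, A. Corti, A. Vistoli,
\textit{Twisted bundles and admissible covers},
Comm. Algebra 31 (2003), 3547--3618.

\bibitem[AC81]{AC81}
E. Arbarello, M. Cornalba,
\textit{Su una congettura di Petri},
Comment. Math. Helv. 56 (1981), 1--38.

\bibitem[BM14]{BM14}
M. Bainbridge, M. M\"oller,
\textit{The locus of real multiplication and the Schottky locus},
J. Reine Angew. Math. 686 (2014), 167--186.

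\bibitem[CG92]{CG92}
C. Ciliberto, G. van der Geer,
\textit{Subvarieties of the moduli space of curves parametrizing Jacobians with non-trivial endomorphisms},
Amer. J. Math. 114 (1992), 551--570.

\bibitem[CG94]{CG94}
C. Ciliberto, G. van der Geer,
\textit{Non-isomorphic curves of genus four with isomorphic (non-polarized) Jacobians},
Contemp. Math. 162 (1994), 129--133.

\bibitem[CGT92]{CGT92}
C. Ciliberto, G. van der Geer, M. Teixidor i Bigas,
\textit{On the number of parameters of curves whose Jacobians possess nontrivial endomorphisms},
J. Algebraic Geom. 1 (1992), 215--229.

\bibitem[DL90]{DL90}
O. Debarre, Y. Laszlo,
\textit{Le lieu de Noether--Lefschetz pour les vari\'et\'es ab\'eliennes},
C. R. Acad. Sci. Paris S\'er. I Math. 311 (1990), 337--340.

\bibitem[Ell01]{Ell01}
J. S. Ellenberg,
\textit{Endomorphism algebras of Jacobians},
Adv. Math. 162 (2001), 243--271.

\bibitem[Fay73]{Fay73}
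J. D. Fay,
\textit{Theta functions on Riemann surfaces},
Lecture Notes in Math. 352, Springer, 1973.

\bibitem[Fre83]{Fre83}
E. Freitag,
\textit{Die Irreduzibilit\"at der Schottkyrelation},
Arch. Math. 40 (1983), 255--259.

\bibitem[GK87]{GK87}
D. Gabai, W. H. Kazez,
\textit{The classification of maps of surfaces},
Invent. Math. 90 (1987), 219--242.

\bibitem[vdG88]{vdG88}
G. van der Geer,
\textit{Hilbert modular surfaces},
Ergeb. Math. Grenzgeb. (3) 16, Springer, 1988.

\bibitem[GM88]{GM88}
M. Goresky, R. MacPherson,
\textit{Stratified Morse theory},
Ergeb. Math. Grenzgeb. (3) 14, Springer, 1988.

\bibitem[Hai06]{Hai06}
R. Hain,
\textit{Finiteness and Torelli spaces},
Proc. Sympos. Pure Math. 74 (2006), 57--70.

\bibitem[Hum99]{Hum99}
G. Humbert,
\textit{Sur les fonctions ab\'eliennes singuli\`eres I},
J. Math. Pures Appl. (5) 5 (1899), 233--350.

\bibitem[Igu81]{Igu81}
J. Igusa,
\textit{On the irreducibility of Schottky's divisor},
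J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), 531--545.

\bibitem[Mil63]{Mil63}
J. Milnor,
\textit{Morse theory},
Ann. of Math. Stud. 51, Princeton University Press, 1963.

\bibitem[Pir89]{Pir89}
G. P. Pirola,
\textit{Curves on generic Kummer varieties},
Duke Math. J. 59 (1989), 701--708.

\bibitem[Rie83]{Rie83}
J. F. X. Ries,
\textit{The Prym variety for a cyclic unramified cover of a hyperelliptic Riemann surface},
J. Reine Angew. Math. 340 (1983), 59--69.

\bibitem[Yam80]{Yam80}
A. Yamada,
\textit{Precise variational formulas for abelian differentials},
Kodai Math. J. 3 (1980), 114--143.

\bibitem[Zah22]{Zah22}
A. Zahariuc,
\textit{The Severi problem for abelian surfaces in the primitive case},
J. Math. Pures Appl. 158 (2022), 320--349; arXiv:1811.01281.

\end{thebibliography}
\end{document}
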